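# The general solution of the spinorial and metaplectic RLL relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev, Karakhanyan and Kirschner constructed the spinorial and metaplectic R-operator and solved its RLL relation with L-operators linear in the spectral parameter, under a quadratic constraint. We remove both restrictions, for all $\mathfrak{so}_n$, $\mathfrak{sp}_{2m}$ and $\mathfrak{osp}(n|2m)$. We find all solutions $1+O(u^{-1})$ with values in the even-degree part of the oscillator algebra, and give a closed formula for them. For $m\ge1$ we also determine exactly which irreducible solutions are polynomial of a given degree.

## 1. Previous results and what is new

The spinorial R-operator of $\mathfrak{so}_n$ is due to Shankar and Witten [2]; see also [3] and the recent [7]. The main theorem of [1] treats $\mathfrak{so}_n$ and $\mathfrak{sp}_{2m}$ together. It gives the R-operator and shows that $u-\frac12c^{[a}c^{b)}G_{ab}$ solves its RLL relation when the Lie algebra generators satisfy $[G_{[ab},G_{c)d}]_+=0$. This was extended to $\mathfrak{osp}$ in [4], and the R-operator was expressed through Gamma functions in [5, 6]. The spinorial L-operators in these papers are the linear ones, the R-operator itself, and their products. Vector L-operators of degrees one and two are studied in [8].

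Two general results also bear on the problem. For a simple Lie algebra, Drinfeld's universal R-matrix [9, 10] gives a formal solution for each Yangian module. Wendlandt [11] proved that the RLL algebra of any nontrivial *finite-dimensional* auxiliary Yangian module is the Yangian tensored with a central polynomial algebra. So Theorem 1(a) below is known abstractly for $\mathfrak{so}$ and $\mathfrak{sp}$, and Theorem 1(c) is essentially known for $\mathfrak{so}$.

To my knowledge, the following results are new.

- A closed formula for the spinorial L-operator of an arbitrary Yangian representation, in terms of its vector L-operator (Theorem 1(b)). This is new also for $\mathfrak{so}_n$.
- Existence of this operator for $\mathfrak{osp}$, and the proof that there are no other solutions for $\mathfrak{sp}$ and $\mathfrak{osp}$, where the auxiliary space is infinite-dimensional (Theorem 1(a), (c)).
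- For $\mathfrak{sp}$ and $\mathfrak{osp}$, a necessary and sufficient condition for truncation at any degree $d$ (Theorem 2). The constraint of [1, 4] is the case $d=1$. For $\mathfrak{sp}$ this classifies the irreducible polynomial solutions (Corollary 3).
- A hypergeometric formula for the spinorial L-operators of linear evaluations (Theorem 4).

I use three existing ideas. The fusion identity (5) appears in [5], where it is used in the opposite direction for orthogonal spin chains. The classical model for our formula is the expression of a spin group element through the Cayley transform; see [13]. Treating $T(u)e^{-\partial_u}$ as an almost classical matrix comes from the theory of Manin matrices [14, 15].

## 2. Setting and results

### Notation

Let $V\ne0$ be a complex superspace of dimension $2m|n$ with an even, nondegenerate, super-skew-symmetric form $\omega$. Put
$$N=2m-n,\qquad \beta=N/2+1 .$$
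Tensor products and commutators are graded. Multilinear formulas are written for even vectors, and signs are restored by the Koszul rule.

Define $X^t$ by $\omega(Xx,y)=\omega(x,X^ty)$. Then $\mathfrak g=\{X:X^t=-X\}\cong\mathfrak{osp}(n|2m)$. The cases $m=0$ and $n=0$ are those of [1].

Let $\eta=\eta'\otimes\eta''\in V\otimes V$, with summation understood, be defined by $\eta'\,\omega(x,\eta'')=x$. Let $P$ be the flip, and put $Q(x\otimes y)=\omega(x,y)\eta$. Then $P\eta=-\eta$, $\omega(\eta',x)\eta''=x$ and $\omega(\eta)=N$.

The oscillator algebra $A$ is generated by $V$ with relations $[x,y]=\omega(x,y)$. We identify it with $\operatorname{Sym}V$ by symmetrization, and write the product of $\operatorname{Sym}V$ with a dot. With $\partial_x=[x,\,\cdot\,]$,
$$xf=x\cdot f+\tfrac12\partial_xf,\qquad fx=x\cdot f-\tfrac12\partial_xf. \tag{1}$$
Let $A^+=\bigoplus_k\operatorname{Sym}^{2k}V$. For $X\in\operatorname{End}V$ put $\langle X\rangle=\eta'\cdot X\eta''\in\operatorname{Sym}^2V$. Note that $\langle X^t\rangle=-\langle X\rangle$.

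Let $B$ be any unital associative superalgebra. A **vector L-operator** is an even series $T(u)=1+Gu^{-1}+\cdots$ over $\operatorname{End}V\otimes B$, with $G^t=-G$, such that
$$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v),\qquad R(u)=1+\frac Pu-\frac Q{u+\beta}. \tag{2}$$
The condition $G^t=-G$ only removes a central scalar, as in [1, §3]. Put
$$h=\tfrac12\langle G\rangle\in\operatorname{Sym}^2V\otimes B.$$
Powers of $h$ are always taken in $\operatorname{Sym}V\otimes B$. The coefficients of $h^k$ are the noncommutative Pfaffians or Hafnians of $G$ of size $2k$.

Let $z$ be $\eta$ regarded as an element of $A\otimes A$. The spinorial R-operator is the Stirling expansion of
$$\mathcal R(u)=\frac{\Gamma\big(\frac{u+1+iz}2\big)\,\Gamma\big(\frac{u+1-iz}2\big)}{\Gamma\big(\frac{u+1}2\big)^2}=1-\frac{z^2}{2u}+\cdots\in\mathbb C[z^2][[u^{-1}]]. \tag{3}$$
This is a version of the Gamma function form of [5, 6]. A **spinorial L-operator** is an even series $S(u)=1+O(u^{-1})$ over $A^+\otimes B$ such that
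$$\mathcal R(u-v)S_1(u)S_2(v)=S_2(v)S_1(u)\mathcal R(u-v) \tag{4}$$
in $(A\otimes A\otimes B)((v^{-1}))[[u^{-1}]]$. Section 9 shows that (4) is the RLL relation of [1].

Write $f^\pm=f(u\pm\frac12)$. Let $T=1+O(u^{-1})$ and $S=1+O(u^{-1})$ be any even series over $\operatorname{End}V\otimes B$ and $A^+\otimes B$ respectively. We say that $S$ **lifts** $T$ if
$$S^+x=(T(u)x)\,S^-\qquad\text{for all }x\in V, \tag{5}$$
where $T(u)x$ is a series over $V\otimes B\subset A\otimes B$.

### Results

**Theorem 1.**

**(a)** Every vector L-operator $T$ has a unique lift $S_T$, and $S_T$ is a spinorial L-operator.

**(b)** Define matrices of operators on $B[[u^{-1}]]$ by
$$M=T(u-\tfrac12)^t\,e^{-\partial_u},\qquad C=(1+M)^{-1}(1-M),$$
and let $K$ be any diagonal entry of $C+C^t-\partial_u$. Then
$$\boxed{\;S_T(u)=\exp\langle C\rangle\;\sum_{j\ge0}(-\partial_u^{-1}K)^j\,1\;} \tag{6}$$
Here the exponential uses the product of $\operatorname{Sym}V$, and $\partial_u^{-1}$ is integration without constant term. Both sums converge $u^{-1}$-adically.

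**(c)** Every spinorial L-operator equals $S_T$ for a unique vector L-operator $T$, unless $m=0$ and $n\ge4$ is even. In that case the spinorial L-operators are exactly the products $S_T\,(a(u)+b(u)\chi)$. Here $\chi$ is the chirality element, and $a=1+O(u^{-1})$ and $b=O(u^{-1})$ have even coefficients in $B$ that commute with each other and with those of $T$.

A solution with $B=\operatorname{End}W$ is *irreducible* if its coefficients preserve no proper nonzero graded subspace of $W$. When $m\ge1$, fix even vectors $p,q\in V$ with $\omega(p,q)=1$. Then $e=\frac12\omega(Gq,q)\in B$ is the image of a long root vector of $\mathfrak{sp}_{2m}$.

**Theorem 2.** Let $m\ge1$ and $d\ge0$, and let $S=S_T$ be irreducible, with $W$ of any dimension. The following are equivalent.

1. $S$ is a scalar series times a polynomial in $u$ of degree at most $d$.
2. $h^{d+1}=0$.
3. $e^{d+1}=0$.

**Corollary 3.** For $\mathfrak{sp}_{2m}$, every irreducible monic polynomial solution of (4) over $A^+\otimes\operatorname{End}W$ has $\dim W<\infty$. Up to isomorphism and scalar factors, these solutions correspond bijectively to $m$-tuples of monic polynomials $(P_1,\dots,P_m)$. The least degree in such a class is $\sum_i\deg P_i$.

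**Theorem 4.** Let $G\in\operatorname{End}V\otimes B$ be even and satisfy the relations of a linear evaluation [1, 4]:
$$G^t=-G,\qquad[G_1,G_2]=[P-Q,G_1],\qquad(G+\lambda)(G+\mu)=0,$$
where $\lambda,\mu\in\mathbb C$ and $\lambda+\mu=\beta$. Then the vector L-operator $\frac{(u+\beta)(u+G)}{(u+\lambda)(u+\mu)}$ has the lift
$$S(u)=\sum_{k\ge0}\frac{h^k}{k!\,(\gamma)_k}\;{}_2F_1\big(\lambda+k,\mu+k;\gamma+k;\tfrac12\big),\qquad\gamma=u+\beta+\tfrac12 . \tag{7}$$
The hypergeometric series are expanded termwise in $u^{-1}$.

## 3. Uniqueness and existence of lifts

We repeatedly use that a periodic Laurent series in $u^{-1}$ is constant.

**Lemma 5.**

1. In (5), each of $S$ and $T$ determines the other.
2. If $S$ lifts $T$ and $S'$ lifts $T'$, over two commuting subalgebras of $B$, then $SS'$ lifts $TT'$.
3. If $S$ lifts $T$ and $g\in B$ is even and invertible, then $gSg^{-1}$ lifts $gTg^{-1}$.

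*Proof.* Clearly $S$ determines $T$. If $S$ and $\tilde S$ both lift $T$, then $X=S^{-1}\tilde S$ satisfies $X^+x=xX^-$. Hence $X(u+1)[x,y]=[x,y]X(u-1)$. So $X$ is periodic, and $X=1$. Parts 2 and 3 follow by substitution in (5). ∎

**Lemma 6.** Every vector L-operator has a lift.

*Proof.* Let $\pi:V^{\otimes k}\to A$ be multiplication. Put $\check R(w)=PR(w)=P+\frac1w+\frac Q{w+\beta}$. Then (2) gives
$$\check R(w)T_1(u+w)T_2(u)=T_1(u)T_2(u+w)\check R(w). \tag{8}$$
Since $\pi P=\pi-\omega$ and $\pi Q=\frac N2\omega$, we have
$$\pi\check R(w)=(w+1)\Big(\frac\pi w-\frac\omega{w+\beta}\Big).$$

*Step 1: deformed oscillator relations.* Let $\xi\in V\otimes V$ satisfy $P\xi=-\xi$ and $\omega(\xi)=0$. Then $\check R(w)\xi=(w^{-1}-1)\xi$. Apply (8) to $\xi$, apply $\pi$, and put $w=-1$.

If $\beta\ne1$, the left side vanishes. If $\beta=1$, it equals $-\omega(T_1(u-1)T_2(u)\xi)$, which vanishes by the residue of (8) at $w=-1$. In both cases
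$$\pi T_1(u)T_2(u-1)\xi=0 .$$
So on antisymmetric tensors, $\pi T_1(u)T_2(u-1)$ factors through $\omega$.

Adjoin $D=e^{-\partial_u}$ to $(A\otimes B)[[u^{-1}]]$ and put $\psi(x)=(T(u)x)D$. We have shown that
$$[\psi(x),\psi(y)]=\omega(x,y)\,Z(u)D^2$$
for an even series $Z$ over $A^+\otimes B$. Moreover $Z=1+O(u^{-2})$, because $\omega(Gx,y)+\omega(x,Gy)=0$.

*Step 2: $ZD^2$ commutes with $\psi(V)$.* By the Jacobi identity it commutes with
$$\psi\big(\omega(x,y)x'+\omega(y,x')x+\omega(x',x)y\big).$$
Write $V$ as an orthogonal sum of even planes and odd lines. If there are at least two summands, take $x'$ in one and $x,y$ in another; the claim follows. If $V$ is an odd line, then $ZD^2$ is proportional to $\psi(x)^2$ and the claim is clear.

It remains to treat $\dim V=2|0$. Here $Q=1-P$, so $\check R(w)$ is a scalar multiple of $wP+2$. Put $E=(2-P_{12})(1-P_{23})(2-P_{12})$. Three applications of (8) give
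$$E\,T_1(u-2)T_2(u-1)T_3(u)=T_1(u)T_2(u-1)T_3(u-2)\,E .$$
The image of $E$ consists of the tensors $(2-P_{12})(x\otimes\eta)=x\otimes\eta-\eta\otimes x$. These are killed by $\pi$. Hence
$$\pi T_1(u)T_2(u-1)T_3(u-2)(x\otimes\eta-\eta\otimes x)=0,$$
which says that $[\psi(x),ZD^2]=0$.

*Step 3: construction.* There is a unique series $U=1+\sum_{r\ge1}U^{(r)}u^{-r}$ over $A^+\otimes B$ with $U(u)=Z(u)U(u-2)$. Indeed, the coefficient of $u^{-r-1}$ expresses $2rU^{(r)}$ through earlier coefficients.

Now $ZD^2=UD^2U^{-1}$, so $U^{-1}\psi(x)U$ commutes with $D^2$ by Step 2. Thus $U(u)^{-1}(T(u)x)U(u-1)$ is periodic, and equals its constant term $x$. So $S(u)=U(u-\frac12)$ is a lift. ∎

By this construction and (5), the coefficients of $T$ and of $S_T$ generate the same subalgebra of $B$.

## 4. The RLL relation: proof of Theorem 1(a)

Define $J,F\in\operatorname{End}V\otimes A^+$ by
$$Jy=\eta''\otimes\eta'y,\qquad F=J-\tfrac12,\qquad\text{so that}\quad Fy=\eta''\otimes\eta'\cdot y .$$
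Since $\eta''\eta'=-N/2$ in $A$, we have $J^2=-\frac N2J$. Equivalently,
$$(F+w+\beta)(F-w)=-w(w+\beta)-\tfrac{N+1}4 . \tag{9}$$

**Lemma 7.**

1. $\Lambda(u)=\dfrac{u+\beta+F}{u+\beta-\frac12}$ lifts $R(u)$, with $B=\operatorname{End}V$.
2. $\mathcal R(u)$ lifts $L(u)=\phi(u)(u+F)$, with $B=A$, where
$$\phi(u)=\frac{\Gamma(\frac u2+\frac14)^2}{2\,\Gamma(\frac u2+\frac34)^2}=u^{-1}\big(1+O(u^{-2})\big).$$

*Proof.* 1. In $\operatorname{End}V\otimes A$ we have $R(u)x=\hat x+P_x/u-Q_x/(u+\beta)$, where
$$\hat x=1\otimes x,\qquad P_xy=x\otimes y,\qquad Q_xy=\omega(x,y)\,\eta''\otimes\eta'.$$
Applying both sides to $y\in V$ verifies
$$J\hat x=\hat xJ+P_x-Q_x,\qquad P_xJ=-\tfrac N2P_x,\qquad Q_xJ=\hat xJ+P_x .$$
With $a=u+\beta-1=u+N/2$, these give
$$(R(u)x)(a+J)=\frac a{a+1}(a+1+J)\hat x,$$
which is (5).

2. Write $x_1,x_2$ for the two copies of $x$ in $A\otimes A$. Then $[z,x_1]=x_2$ and $[z,x_2]=-x_1$. Put $Y=iz$ and $x_\pm=x_1\pm ix_2$, so that $x_\pm f(Y)=f(Y\mp1)x_\pm$. We have
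$$(u+F)x=(u-\tfrac12)x_1-zx_2=\tfrac12\sum_\pm(u-\tfrac12\pm Y)x_\pm . \tag{10}$$
Regard $\mathcal R$ as a function of $Y$. The functional equation of $\Gamma$ gives, for both signs,
$$\mathcal R^+(Y)=\phi(u)\,(u-\tfrac12\pm Y)\,\mathcal R^-(Y\mp1).$$
Multiplying on the right by $\frac12x_\pm$ and adding gives (5). ∎

**Proposition 8.** Suppose that $S$ lifts $T$. Then (2), (4) and each of the following relations are equivalent:
$$(u-v+\beta+F)\,S(u)T(v)=T(v)S(u)\,(u-v+\beta+F), \tag{11}$$
$$(v-u+F)\,T(v)S(u)=S(u)T(v)\,(v-u+F). \tag{12}$$

*Proof.* Work over the coefficient algebra $(\operatorname{End}V\otimes B)((v^{-1}))$, and put $g=T_2(v)$. Relation (2) reads
$$R(u-v)T_1(u)=g\,T_1(u)R(u-v)\,g^{-1}.$$
By Lemmas 5 and 7, the two sides have lifts $\Lambda(u-v)S(u)$ and $gS(u)\Lambda(u-v)g^{-1}$. They are equal if and only if their lifts are equal. So (2) is equivalent to (11).

Multiply (11) on both sides by $v-u+F$ and use (9). This shows that (11) is equivalent to (12).

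Finally, exchange the names $u$ and $v$ in (12). Over $(A\otimes B)((v^{-1}))$, with $g=S(v)$, it reads
$$L(u-v)T(u)=g\,T(u)L(u-v)\,g^{-1}.$$
The lifts of the two sides are $\mathcal R(u-v)S_1(u)$ and $S_2(v)S_1(u)\mathcal R(u-v)S_2(v)^{-1}$. Their equality is (4). ∎

With Lemmas 5 and 6, this proves Theorem 1(a).

Since $L$ is a vector L-operator [1, 4], we may take $T=L$ and $S=\mathcal R$. Thus $\mathcal R$ satisfies the Yang–Baxter equation for every $\mathfrak{osp}(n|2m)$.

## 5. The formula: proof of Theorem 1(b)

Let $\mathcal D$ be the algebra of linear operators on $B[[u^{-1}]]$, where $B$ acts by left multiplication. Write $O_2$ for operators that raise the order in $u^{-1}$ by at least two. Then $M=1-\partial_u-G/u+O_2$. So $1+M$ is invertible, and
$$C=\tfrac12(\partial_u+G/u)+O_2,\qquad K=O_2,\qquad\langle C\rangle=h/u+O_2 .$$
The last equality uses $\langle1\rangle=0$. This proves convergence of (6).

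Let $S=S_T$. Extend $x\mapsto\partial_x$ and $x\mapsto x\,\cdot$ to $V\otimes\mathcal D$. Consider the pairs $(X,X')$ of elements of $\operatorname{End}V\otimes\mathcal D$ such that
$$\tfrac12\partial_{X^tx}S=(X'^{\,t}x)\cdot S\qquad\text{for all }x\in V .$$
These pairs form a left module over $\operatorname{End}V\otimes\mathcal D$. Indeed, multiplying by $X_0\otimes\delta$ replaces $x$ by $X_0^tx$ and applies $\delta$ to the equation.

Equation (5) says that $Sx=(M^tx)S$. By (1), this means that $(1+M,1-M)$ is such a pair. Hence so is $(1,C)$:
$$\tfrac12\partial_xS=(C^tx)\cdot S . \tag{13}$$

Write $S_{[j]}$ for the component of $S$ in $\operatorname{Sym}^jV$. The Euler operator of $\operatorname{Sym}V$ is $-\eta'\cdot\partial_{\eta''}$. By (13) it sends $S$ to $-2\langle C^t\rangle S=2\langle C\rangle S$. So $kS_{[2k]}=\langle C\rangle S_{[2k-2]}$, that is,
$$S=\exp\langle C\rangle\,S_{[0]} .$$

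The degree one part of (13) is $\frac12\partial_xS_{[2]}=(C^tx)S_{[0]}$. For $f\in\operatorname{Sym}^2V$, the map $x\mapsto\partial_xf$ lies in $\mathfrak g$. Therefore $(C+C^t)S_{[0]}=0$. A diagonal entry of this equation gives $S_{[0]}=1-\partial_u^{-1}KS_{[0]}$. Iterating proves (6). ∎

In particular,
$$S_{[2k]}=\frac{h^k}{k!}\,u^{-k}+O(u^{-k-1}). \tag{14}$$

## 6. Completeness: proof of Theorem 1(c)

The Lie superalgebra $\operatorname{Sym}^2V\cong\mathfrak g$ acts on each $\operatorname{Sym}^jV$ by commutators.

**Lemma 9.**

1. Let $m\ge1$. If $f\in\operatorname{Sym}^jV$ commutes with $p\cdot y$ for all $y\in p^\perp$, then $f\in\mathbb Cp^j$.
2. For odd $j\ge3$, every $\mathfrak g$-homomorphism $V\to\operatorname{Sym}^jV$ is zero, unless $m=0$ and $j=n-1$. In that case it is a multiple of $x\mapsto\chi x$.

*Proof.* 1. We have $[p\cdot y,f]=p\cdot\partial_yf+y\cdot\partial_pf$. Taking $y=p$ gives $\partial_pf=0$. Then $\partial_yf=0$ for all $y\in p^\perp$, so $f\in\mathbb Cp^j$.

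2. If $m\ge1$, the image of $p$ lies in $\mathbb Cp^j$ by part 1. The eigenvalues of $p\cdot q$ on $p$ and $p^j$ are $-1$ and $-j$, so this image is zero. Since $p$ generates $V$, the map is zero. If $m=0$, this is the classical decomposition of the exterior powers of $\mathbb C^n$ under $\mathfrak{so}_n$. ∎

Let $S$ satisfy (4). We may assume that its coefficients generate $B$. Write
$$\Phi(x):=S^+x(S^-)^{-1}=T(u)x+\Psi(x),$$
where $T(u)x$ is the component in $V$ and $\Psi(x)$ has odd degrees at least $3$. Suppose that $\Psi=\Psi_ku^{-k}+\Psi_{k+1}u^{-k-1}+\cdots$ with $\Psi_k\ne0$. Necessarily $k\ge1$.

Put $g=S_2(v)$ and evaluate $\mathcal R$ and $L$ at $u-v$. Relation (4) says that $\mathcal RS_1=gS_1\mathcal Rg^{-1}$. Compute $X^+x_1(X^-)^{-1}$ with $X$ equal to each side. By Lemma 7,
$$\mathcal R^+\Phi(x)(\mathcal R^-)^{-1}=g\,\Phi(Lx)\,g^{-1},$$
where $\Phi$ is extended linearly over the second copy of $A$.

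Let $\mathrm{pr}$ be the projection onto degrees at least $3$ in the first copy of $A$. Again by Lemma 7, the terms containing $T$ have degree one. Hence
$$\mathrm{pr}\big[\mathcal R^+\Psi(x)(\mathcal R^-)^{-1}\big]=g\,\Psi(Lx)\,g^{-1}.$$

The coefficient of $u^{-k}$ shows that $\Psi_k(x)$ commutes with $g$. So its $B$-coefficients are central.

Put $\rho=-z^2/2$. The coefficient of $u^{-k-1}v^0$ gives $[\rho,\Psi_k(x)]=\Psi_k(Fx)$. Also $Fx=[\rho,x_1]$, by the first order of Lemma 7(2). Up to an additive constant, $\rho$ is a nondegenerate tensor in $\operatorname{Sym}^2V\otimes\operatorname{Sym}^2V$. So $\Psi_k$ is a $\mathfrak g$-homomorphism, with $\mathfrak g$ acting trivially on $B$.

Outside the exceptional case this contradicts Lemma 9. Thus $\Psi=0$ and $S$ lifts $T$. By Proposition 8, $T$ satisfies (2). Finally, $Gx=[S^{(1)},x]$, where $S^{(1)}$ is the coefficient of $u^{-1}$. This derivation kills the scalar $[x,y]$, so $G^t=-G$.

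In the exceptional case, $\Psi_k(x)=b_k\chi x$ with $b_k\in B$ central. The element $\chi$ is central in $A^+$, and $[\chi,x]=2\chi x$. Hence $S\,(1-\frac12b_k\chi u^{-k})$ again satisfies (4), and its $\Psi$ is $O(u^{-k-1})$. Repeat this step. Each new $b_k$ commutes with the modified series and with the earlier $b_j$, so it is central in $B$. The product of the correction factors converges $u^{-1}$-adically, and the limit series has $\Psi=0$. This gives the stated form. Conversely, multiplication by such a factor preserves (4). ∎

## 7. Polynomial solutions

### Proof of Theorem 2

Let $B\subset\operatorname{End}W$ be generated by the coefficients of $T$. Complete $p,q$ to a homogeneous basis of $V$ by vectors orthogonal to both. Write $T(u)b=\sum_aa\otimes t_{ab}(u)$, and define $G_{ab}$ in the same way. Let $\theta:\operatorname{Sym}V\to\mathbb C$ be the homomorphism sending $p$ to $1$ and the other basis vectors to $0$. Then
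$$\theta(h)=\tfrac12G_{pq}=e,\qquad\theta(F)=E_{qp},$$
where $E_{qp}$ is a matrix unit.

**1 ⇒ 2.** Let $S=f\Sigma$ with $f$ scalar and $\Sigma$ polynomial of degree at most $d$. Then $f^{-1}=O(u^d)$. By (14), $\Sigma_{[2d+2]}$ contains only negative powers of $u$, so it vanishes. Hence $h^{d+1}=0$.

**2 ⇒ 3.** Apply $\theta$.

**3 ⇒ 1.** We may assume $e^d\ne0$.

*Step 1: weights.* The coefficient of $u^{-1}$ in (2) is $[G_1+P-Q,T_2(v)]=0$. So $G$ defines a representation of $\mathfrak g$. Put $H=G_{qq}=-G_{pp}$. The same relation gives
$$[H,t_{ab}]=(\operatorname{wt}a-\operatorname{wt}b)\,t_{ab},$$
where $\operatorname{wt}p=1$, $\operatorname{wt}q=-1$, and the other basis vectors have weight $0$. The generators of positive weight are the coefficients of $t_{pb}$ for $b\ne p$ and of $t_{aq}$ for $a\ne q$. Call them *raising*.

The elements $e$ and $H$ belong to an $\mathfrak{sl}_2$-triple. The ideal $(e^{d+1})\subset U(\mathfrak{sl}_2)$ contains the $(d+1)$-th powers of all conjugates of $e$, and these conjugates span $\mathfrak{sl}_2$. By PBW the ideal has finite codimension. So $W$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, and the largest eigenvalue of $H$ is $d$. Let $W_d$ be the corresponding eigenspace.

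By (2), a commutator $[t^{(r)}_{ab},t^{(s)}_{a'b'}]$ is a combination of products of total order less than $r+s$. Hence $B$ is spanned by monomials whose factors come in the order negative weight, zero weight, positive weight. Irreducibility now gives two facts.

- A nonzero homogeneous $H$-eigenvector killed by all raising generators has weight $d$.
- $W_d$ is irreducible under the generators of weight zero.

*Step 2: $t_{pp}(u)$ is scalar on $W_d$.* Let $\operatorname{wt}a=\operatorname{wt}b$. Take the matrix element of (2) from $p\otimes b$ to $p\otimes a$, and apply it to $W_d$. Terms ending in a raising generator vanish. What remains is $c\,[t_{pp}(u),t_{ab}(v)]=0$, where
$$c=1+\tfrac1{u-v},\qquad c=1,\qquad c=1-\tfrac1{u-v+\beta}$$
for $\operatorname{wt}a=1,0,-1$ respectively. Since $W$ has countable dimension, Dixmier's form of Schur's lemma shows that $t_{pp}(u)$ acts on $W_d$ by a scalar series $\alpha(u)$.

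*Step 3: invariance.* The coefficient of $v^0$ in (12) is $[F+G,S(u)]=0$. Call $\tau\in\operatorname{Sym}^{2k}V\otimes B$ *invariant* if $[F+G,\tau]=0$. All coefficients of $S_{[2k]}$ are invariant. For invariant $\tau$ we claim that
$$[H,\theta(\tau)]=2k\,\theta(\tau),\qquad\text{and}\qquad\theta(\tau)=0\ \Rightarrow\ \tau=0 . \tag{15}$$
The first statement holds because $F_{qq}=p\cdot q$ acts on $p^{2k}$ by $-2k$.

For the second, the $\operatorname{Sym}^{2k}V$-components of $\tau$ span a $\mathfrak g$-submodule. The elements $p\cdot y$ with $y\in p^\perp$ raise the weight, so by Lemma 9(1) a nonzero submodule contains $p^{2k}$. It is therefore not killed by $\theta$.

*Step 4: the top component.* The weights of $W$ lie in $[-d,d]$. So (15) gives $S_{[2k]}=0$ for $k>d$, and $\sigma=\theta(S_{[2d]})$ maps $W$ into $W_d$.

Take $x=p$ in (5), extract degree $2d+1$, and apply $\theta$. The result is
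$$\sigma^+=t_{pp}(u)\,\sigma^-=\alpha(u)\,\sigma^- .$$
The ratio of two nonzero scalar solutions of this equation is periodic, hence constant. Together with (14), this gives $\sigma=f(u)e^d/d!$ for a scalar series $f=u^{-d}+\cdots$. By (15), $S_{[2d]}=f(u)h^d/d!$.

Put $\Sigma=S/f=\sum_{r\ge-d}\Sigma^{(r)}u^{-r}$. Its component of degree $2d$ does not depend on $u$.

*Step 5: $\Sigma$ is a polynomial.* Suppose not. Let $2k$ be the largest degree occurring in any $\Sigma^{(r)}$ with $r\ge1$. By Step 4, $k<d$. Choose $r\ge1$ with $\tau=\Sigma^{(r)}_{[2k]}\ne0$.

The series $\Sigma$ satisfies (11) and (12). Take the coefficient of $u^{-r}$ in degree $2k+2$. This gives, with products in $\operatorname{Sym}V$,
$$F\tau T(v)=T(v)\tau F,\qquad FT(v)\tau=\tau T(v)F .$$
Put $\bar\tau=\theta(\tau)$, which is nonzero by (15). Applying $\theta$ gives
$$t_{aq}(v)\bar\tau=\delta_{aq}\,\bar\tau\,t_{pp}(v),\qquad t_{pb}(v)\bar\tau=\delta_{pb}\,\bar\tau\,t_{qq}(v).$$
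So all raising generators kill the image of $\bar\tau$, and $H\bar\tau=-\bar\tau H$. By (15), $H\bar\tau=k\bar\tau$. Step 1 now forces $k=d$, a contradiction. ∎

For $m=0$ the implication 1 ⇒ 2 still holds. We make no converse claim there, since condition 2 is empty once $2d+2>n$.

### Proof of Corollary 3

We use two facts about the extended Yangian of $\mathfrak{sp}_{2m}$ from [12, §5].

- The diagonal series $t_{aa}(u)$ commute on vectors killed by all generators of positive $\mathfrak g$-weight.
- Up to multiplying $T$ by a scalar series, finite-dimensional irreducible modules correspond bijectively to $m$-tuples of monic polynomials $P_i$. The degrees $\deg P_i$ are the Dynkin labels of the highest weight.

Let $\Sigma$ be an irreducible monic solution of degree $d$. By Theorems 1 and 2, $u^{-d}\Sigma=S_T$ and $e^{d+1}=0$. The conjugates of $e$ span $\mathfrak g$, so, as in Step 1, the image of $U(\mathfrak g)$ is finite-dimensional. Thus $W$ is a sum of finitely many weight spaces. A maximal one is irreducible under the commuting $t_{aa}(u)$, so it is a line.

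The algebra $B$ is generated by the finitely many coefficients of $\Sigma$, which by invariance can be chosen to be weight vectors. By (4), their commutators have smaller total order in $u^{-1}$, so ordered monomials span $B$. Hence $W$ is spanned by monomials in finitely many generators of negative weight, applied to that line. Since $W$ has finitely many weights, $\dim W<\infty$.

Conversely, on a finite-dimensional irreducible module, the least $d$ with $e^{d+1}=0$ is the value of the highest weight on the coroot of the highest root. In type C this coroot is the sum of the simple coroots, so $d=\sum_i\deg P_i$. Theorem 2 gives a polynomial solution of exactly this least degree.

Finally, multiplying $S$ by a scalar series $f=1+O(u^{-1})$ multiplies $T$ by $f^+/f^-$. Every scalar series $1+O(u^{-2})$ arises in this way, so the two notions of equivalence agree. ∎

## 8. Linear evaluations: proof of Theorem 4

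Apply the multiplication $V\otimes V\to\operatorname{Sym}^2V$ to the commutation relation of $G$. In $\operatorname{Sym}V\otimes B$ this gives
$$[Gx,Gy]=y\cdot Gx-x\cdot Gy-2\omega(x,y)h .$$
Contracting with $\eta$ gives $[Gx,h]=-2x\cdot h$. Also $\partial_xh=-Gx$. Put $h_k=h^k/k!$ and $h_{-1}=0$. The Leibniz rule yields
$$\partial_xh_k=-\big(Gx+(k-1)x\big)\cdot h_{k-1}.$$
Using (1) and $(G^2)^t=\beta G-\lambda\mu$, we obtain in $A\otimes B$
$$h_k\,x=x\cdot h_k+\tfrac12\big(Gx+(k-1)x\big)\cdot h_{k-1},$$
$$(ux+Gx)\,h_k=(ux+Gx)\cdot h_k-\tfrac12\big[(u+\beta+k-1)Gx+((k-1)u-\lambda\mu)x\big]\cdot h_{k-1}.$$

Write $S=\sum_ks_kh_k$ and $\kappa=(u+\lambda)(u+\mu)/(u+\beta)$. Matching the coefficients of $Gx\cdot h_k$ and $x\cdot h_k$, we see that (5) follows from
$$\kappa s_{k+1}^+=2s_k^--(u+\beta+k)s_{k+1}^-, \tag{16}$$
$$\kappa s_k^+=(u-k)s_k^-+\tfrac12(\lambda+k)(\mu+k)s_{k+1}^- . \tag{17}$$

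The coefficients of the series $s_k$ in (7) are polynomial in $\lambda$ and $\mu$. So it suffices to check (16) and (17) for generic values. Put $f(t)={}_2F_1(\lambda,\mu;\gamma;t)$. Then $f^{(k)}(\frac12)=(\lambda)_k(\mu)_ks_k$.

Gauss's contiguous relation reads $\kappa f^+=(1-t)\partial_tf^-+uf^-$. Its $k$-th derivative at $t=\frac12$ is (17). The $k$-th derivative of the hypergeometric equation for $f^-$ at $t=\frac12$ is
$$\tfrac12(\lambda+k+1)(\mu+k+1)s_{k+2}^-=2s_k^--(2u+\beta-1)s_{k+1}^- .$$
Substituting this into (17) with $k+1$ in place of $k$ gives (16). ∎

## 9. Agreement with the R-operator of [1]

The R-operator of [1] is an infinite sum, so it lies in $\prod_j\operatorname{Sym}^j(V\oplus V)$. By (1), this space is an $A\otimes A$-bimodule. Let $\zeta$ denote $\eta$ in this space, with powers taken in the dot product. For a power series $f(\zeta)$, formula (1) gives
$$x_1f=x_1\cdot f-\tfrac12x_2\cdot f',\qquad fx_1=x_1\cdot f+\tfrac12x_2\cdot f',$$
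$$x_2f=x_2\cdot f+\tfrac12x_1\cdot f',\qquad fx_2=x_2\cdot f-\tfrac12x_1\cdot f',$$
$$zf=\Delta f,\qquad\text{where }\Delta=\zeta+\tfrac14\big(\zeta\partial_\zeta^2+N\partial_\zeta\big).$$
Thus $\Pi=e^{2\zeta}$ satisfies $\Pi x_1=x_2\Pi$ and $\Pi x_2=-x_1\Pi$. It commutes with $z$ and exchanges the two copies of $A^+$.

**Proposition 10.** We have $\check{\mathcal R}(u):=\Pi\mathcal R(u)=\sum_kr_k(u)\zeta^k/k!$, where $r_k=2^k+O(u^{-1})$ and
$$(u+N+k+2)\,r_{k+2}=4(u-k)\,r_k . \tag{18}$$
Relation (4) is equivalent to
$$\check{\mathcal R}(u-v)S_1(u)S_2(v)=S_1(v)S_2(u)\check{\mathcal R}(u-v),$$
which then holds for the even and odd parts of $\check{\mathcal R}$ separately.

*Proof.* Define the $r_k$ by substituting $\Delta$ for $z$ in (3) and applying the result to $e^{2\zeta}$. They depend on $V$ only through $N$. So to prove (18) we may assume $m\ge1$. For even $x\ne0$, the elements $x_1\cdot\zeta^k$ and $x_2\cdot\zeta^k$ are then linearly independent.

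Put $g=\check{\mathcal R}(u)$ and $f=\check{\mathcal R}(u+1)/\phi(u+\frac12)$. Multiply the identity of Lemma 7(2) by $\Pi$ and use (10). This gives $fx_1=((u+1)x_2+x_1z)g$, that is,
$$f=\tfrac{u+1}2g'+\Delta g,\qquad f'=2(u+1)g-(\Delta g)'.$$
Eliminating $f$ gives $(u+1)(g''-4g)+4(\Delta g)'=0$, which is (18).

For $X\in A\otimes A$ we have $\Pi X=\Pi\cdot\tilde X$, where the top component of $\tilde X$ is obtained from that of $X$ by the invertible substitution $x_1\mapsto x_1+x_2$, $x_2\mapsto x_2-x_1$. So multiplication by $\Pi$ is injective, which proves the equivalence. The last assertion follows by separating even and odd degrees in the first factor. ∎

Equation (18) is the recurrence of [1, §5], with $u\mapsto-u$ in the orthogonal case, except that it is printed there with the opposite overall sign. For $\mathfrak{so}_n$ the difference is the sign from reordering the odd factors of $\zeta^k$. For $\mathfrak{sp}_{2m}$ it is a misprint: the defining expression for the operator $W_k$ in [1] yields (18).
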